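# Single soft gluon emission beyond three loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the term of the $L$-loop single soft-gluon current with the highest power of the number of flavours, $C_AN_f^{L-1}$, for every $L$ and exactly in $D=4-2\epsilon$. The result holds for any number of massless hard partons and includes scalar matter. It reproduces the known two- and three-loop terms. We expand it through $\epsilon^2$ at four loops and through $\epsilon^0$ at five loops. We also determine, for every $L$, the poles of the term $C_AC_F^{L-2}N_f$ from the vacuum polarization and the unpolarized Bjorken sum rule. This gives a new five-loop coefficient of the gluon virtual anomalous dimension.

## I. Introduction

When a gluon becomes soft, a QCD amplitude factorizes into the amplitude without that gluon and a universal current. The loop corrections to this current enter threshold cross sections, soft functions and infrared subtraction schemes.

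The one-loop current was found in Refs. [1,2], and the two-loop current for two hard partons was extracted through $\epsilon^0$ in Ref. [3]. Li and Zhu extended it through $\epsilon^2$ [4], and Duhr and Gehrmann to all orders in $\epsilon$ [5]. The two-loop correlation of three hard partons followed in Ref. [6]. The highest order computed so far is three loops, for two hard partons and through $\epsilon^2$ [7,8].

Beyond three loops, poles can be predicted from anomalous dimensions. These are known at four loops [9,10], and to all orders at large $N_f$ [11]. In planar $\mathcal N=4$ super-Yang-Mills theory there is also an all-order conjecture for the finite constants of amplitudes and form factors [12]. To our knowledge, no finite term of the QCD current has been calculated beyond three loops.

In this paper we obtain two results that hold at every loop order. The main one, Eq. (17), is the complete leading-flavour term, exact in $\epsilon$. The second, Eq. (24), gives the poles of the term with one quark loop and the highest power of $C_F$. We do not calculate the other colour structures.

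Both results follow from one reduction formula for a dressed one-loop diagram. We use the standard bubble-chain technique [13], and we split the three-gluon vertex by its Ward identity in the manner of Ball and Chiu [14]. The one-loop matter vertex is known [15]; we rederive the part we need in a suitable form. The second result adapts Crewther's argument [16] to three vector currents. A connection between such correlators and deep-inelastic scattering is also discussed in Ref. [17].

Section II fixes the notation, Sec. III contains the calculation and its checks, and Sec. IV concludes. The matter triangle and one parameter integral are evaluated in the appendix.

## II. Review of soft factorization

Let the soft gluon have momentum $q$, colour $a$ and polarization $e$, with $q^2=e\cdot q=0$. The hard partons have massless momenta $p_i$ and colour charges $\mathbf T_i$. With $S_i=p_i\cdot e/p_i\cdot q$, the unrenormalized current is

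$$
\mathbf J^a=g_s\mu^\epsilon\Big[\sum_i\mathbf T_i^aS_i+\frac{if^{abc}}{C_A}\sum_{i\ne j}\mathbf T_i^b\mathbf T_j^c\,(S_i-S_j)\sum_{L\ge1}x_{ij}^L\,r_L(\epsilon)+\dots\Big],
\tag{1}
$$

where

$$
x_{ij}=a_s\left[\frac{\mu^2(-2p_i\cdot p_j)}{(-2p_i\cdot q)(-2p_j\cdot q)}\right]^\epsilon,\qquad
a_s=\frac{\alpha_s}{4\pi}\,(4\pi e^{-\gamma_E})^\epsilon .
$$

All momenta are outgoing, each bracket carries $-i0$, and other configurations follow by crossing. The dots denote operators with three or more colour charges. For two hard partons the dipole term is $x_{12}^Lr_L$ times the tree current. The one-loop coefficient is [1,2]

$$
r_1=-C_A\frac{e^{\epsilon\gamma_E}\Gamma^3(1-\epsilon)\Gamma^2(1+\epsilon)}{\epsilon^2\,\Gamma(1-2\epsilon)} .
\tag{2}
$$

To all orders, $\mathbf J^a$ is the vacuum-to-gluon matrix element of light-like Wilson lines along the $p_i$ [18]. It is invariant under a rescaling of each $p_i$. A loop integral that involves at most two lines $i,j$ is therefore scaleless, and vanishes, unless it depends on all of $p_i\cdot p_j$, $p_i\cdot q$ and $p_j\cdot q$ [4].

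We include $N_f$ Dirac fermions and $N_s$ complex scalars. They are massless, lie in the fundamental representation with $T_F=1/2$, and have only gauge interactions. The symbol $C_F$ always refers to the matter in the loops. We set $\mu=1$ and write

$$
n=L-1,\qquad u=L\epsilon,\qquad \nu=2+n\epsilon,\qquad \bar y=1-y .
$$

## III. Calculation of the soft-gluon current at $L$ loops

### A. Contributing diagrams

Consider an $L$-loop diagram with $L-1$ matter loops, and shrink each matter loop to a point. What remains is a one-loop diagram. Its loop can depend on both $p_i\cdot q$ and $p_j\cdot q$ only if two different Wilson lines each emit a gluon and the two gluons fuse into the external one.

Thus the only surviving diagram has two bubble chains that meet at a tree vertex or at a matter triangle. By Furry's theorem the triangle is proportional to $f^{abc}$. Diagrams with $L$ matter loops are self-energies of the on-shell gluon and vanish. The leading-flavour current is therefore a pure sum of dipoles, for any number of hard partons.

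The same topology gives the colour factor $C_AC_F^{L-2}N_f$. A factor $C_F$ can only come from a connected gluonic subgraph attached to the quark loop alone. Each such subgraph supplies at most one factor and costs at least one loop. Removing $L-2$ of them must leave a non-vanishing diagram with a quark loop, which needs two loops. Each subgraph is therefore a single gluon. At the highest power of $C_F$ its generators commute with the others, so it acts as a photon with squared charge $C_Fg_s^2$.

In both cases we need the integral

$$
\int d^Dk_1\,\frac{p_1^\mu\,p_2^\nu\,V_{\mu\nu}}{(p_1\cdot k_1)(p_2\cdot k_2)}\,\Delta(s_1)\Delta(s_2),\qquad k_1+k_2=q,\quad s_i=-k_i^2 .
\tag{3}
$$

Here $V_{\mu\nu}$ is the dressed vertex contracted with $e$, and

$$
\Delta(s)=\frac1{s\,[1+\Pi(s)]}=\sum_{n\ge0}a_s^n\Delta_n\,s^{-1-n\epsilon},\qquad
\Pi(s)=\sum_{k\ge1}a_s^k\,\Pi_k\,s^{-k\epsilon}.
\tag{4}
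$$

A term proportional to $k_{1\mu}$ or $k_{2\nu}$ cancels an eikonal denominator and integrates to zero. This removes the longitudinal parts of both propagators, and with them the gauge parameter.

Modulo such terms the vertex has four tensor structures: $g_{\mu\nu}\,e\cdot k_1$, $q_\mu e_\nu$, $e_\mu q_\nu$ and $q_\mu q_\nu\,e\cdot k_1$. The matter loops are correlators of conserved currents, so $V$ obeys the ghost-free Ward identity. That is, for $e\to q$ it becomes the difference of the two inverse propagators. This identity and Bose symmetry give

$$
\tfrac12V_{\mu\nu}\simeq A\,(g_{\mu\nu}\,e\cdot k_1+q_\mu e_\nu-e_\mu q_\nu)+F(s_1,s_2)\,q_\mu\tilde e_\nu-F(s_2,s_1)\,\tilde e_\mu q_\nu ,
\tag{5}
$$

with

$$
A=\frac{\Delta^{-1}(s_1)-\Delta^{-1}(s_2)}{\delta},\qquad \delta=s_1-s_2,\qquad \tilde e=e-q\,\frac{e\cdot k_1}{q\cdot k_1}.
$$

Only the function $F$ is not fixed by the propagator. It vanishes at tree level.

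### B. Warm up: one loop with a general vertex

Define $\ell=k_1-\bar yq$. Because $q^2=0$, we have $s_y\equiv ys_1+\bar ys_2=-\ell^2$. At order $a_s^n$ we write

$$
\Delta(s_1)\Delta(s_2)A=(1+n\epsilon)\Delta_n\int_0^1\frac{dy}{s_y^\nu},\qquad
\Delta(s_1)\Delta(s_2)F(s_1,s_2)=\int_0^1dy\,\frac{\phi(y)}{s_y^\nu}.
\tag{6}
$$

The first equation follows from $\Delta(s_1)\Delta(s_2)A=-\int_0^1dy\,\Delta'(s_y)$. The second is a Feynman-parameter representation and defines $\phi$.

Only one momentum integral is needed. With $b_1=-2\bar y\,p_1\cdot q$, $b_2=-2y\,p_2\cdot q$ and $\sigma=-2p_1\cdot p_2$, it is

$$
\begin{aligned}
\int\frac{d^D\ell}{i\pi^{D/2}}\frac{1}{(-\ell^2)^\nu(b_1-2p_1\cdot\ell)(b_2+2p_2\cdot\ell)}
&=\frac{\Gamma(2+u)}{\Gamma(\nu)}\int_0^\infty\frac{d\lambda_1\,d\lambda_2}{(\lambda_1b_1+\lambda_2b_2+\lambda_1\lambda_2\sigma)^{2+u}}\\
&=\frac{\Gamma(-u)\Gamma^2(1+u)}{\Gamma(\nu)}\,\frac{\sigma^u}{(b_1b_2)^{1+u}} .
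\end{aligned}
\tag{7}
$$

We work at $-1<u<0$, where this converges, and continue in $\epsilon$ at the end. The dependence on $y$ is through $w(y)=(y\bar y)^{-1-u}$.

We now treat the numerators, omitting a common factor $(p_1\cdot q)(p_2\cdot q)$. In the $A$ term, $\ell$ can be projected onto the plane of $p_1$ and $p_2$. Up to scaleless terms, $p_1\cdot\ell\to-\bar y\,p_1\cdot q$ and $p_2\cdot\ell\to y\,p_2\cdot q$. The numerator becomes $yS_2-\bar yS_1$.

In the $F$ terms, the part of $\tilde e$ along $e$ gives $S_2\phi(y)-S_1\phi(\bar y)$. For the part along $q$, define

$$
\Psi(y)=\int_0^ydz\,[\phi(z)-\phi(1-z)]=\Psi(\bar y).
$$

Using $q\cdot k_1=-\delta/2$ and integrating by parts in $y$, this part equals $\int dy\,\Psi\;e\cdot\partial_\ell(-\ell^2)^{-\nu}$. We move $\partial_\ell$ onto the eikonal denominators, where it acts as a derivative of Eq. (7) with respect to $b_{1,2}$. The result is the numerator $(1+u)\Psi\,(S_1/\bar y-S_2/y)$.

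By the symmetry $y\leftrightarrow\bar y$, the total is proportional to $S_2-S_1$, with coefficient

$$
\int_0^1dy\,w\,\Big[(1+n\epsilon)\Delta_n\,y+\phi-(1+u)\frac{\Psi}{y}\Big].
\tag{8}
$$

To simplify it, introduce

$$
G=\frac{\Gamma^2(1-u)}{\Gamma(1-2u)},\qquad \Omega(y)=\int_{1/2}^ydz\,w(z),\qquad \kappa(y)=2yw+2(1+2u)\Omega .
\tag{9}
$$

We have $\int_0^1 yw\,dy=-G/u$ and $-(1+u)w/y=[\bar yw-(1+2u)\Omega]'$. Hence the last two terms of Eq. (8) combine into $\int\phi\,\kappa$.

The remaining factor from couplings and colour is independent of $L$. We fix it with Eq. (2), where $\Delta_0=1$ and $\phi=0$. This gives the reduction formula

$$
r_L=-C_A\,\mathcal N_L\Big[\Delta_nG-\frac{u}{1+n\epsilon}\int_0^1dy\,\phi\,\kappa\Big],\qquad
\mathcal N_L=\frac{e^{\epsilon\gamma_E}\Gamma(1-u)\Gamma^2(1+u)}{u^2\,\Gamma(1+n\epsilon)} ,
\tag{10}
$$

valid for both classes of diagrams in Sec. III A.

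### C. The leading-flavour term

For this term $\Pi$ is the one-loop bubble, so $\Delta_n=(-\Pi_1)^n$ with

$$
\Pi_1=\frac{e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(1-2\epsilon)}\;\frac{4(1-\epsilon)N_f+N_s}{2\epsilon(1-2\epsilon)(3-2\epsilon)} .
\tag{11}
$$

The triangle, evaluated in the appendix, gives

$$
\begin{aligned}
F&=\eta\int_0^1dy\,\big[(2-\epsilon)\bar y-(1-\epsilon)\big]\Pi(s_y)
=\frac{\eta\,s_1}{(1-\epsilon)\delta}\Big[s_2\frac{\Pi(s_1)-\Pi(s_2)}{\delta}+\epsilon\,\Pi(s_1)\Big],\\
\eta&=\frac{N_s-2N_f}{N_s+4(1-\epsilon)N_f}.
\end{aligned}
\tag{12}
$$

We attach the two chains. With $\rho_i=1/[1+\Pi(s_i)]$,

$$
\Delta(s_1)\Delta(s_2)F=\frac{\eta}{(1-\epsilon)\delta}\Big[\frac{\rho_2-\rho_1}{\delta}+\epsilon\,\frac{(1-\rho_1)\rho_2}{s_2}\Big].
$$

At order $a_s^n$ the bracket is

$$
\epsilon(-\Pi_1)^n\sum_{j=1}^n\int_0^1dy\,\big[s_y^{1-\nu}-s_1P_j(y)\,s_y^{-\nu}\big],\qquad
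P_j=\frac{\Gamma(\nu)\,y^{j\epsilon}\,\bar y^{(n-j)\epsilon}}{\Gamma(1+j\epsilon)\Gamma(1+(n-j)\epsilon)} .
$$

Each $P_j$ integrates to one. Substituting $s_1=s_y+\bar y\delta$ and integrating by parts therefore cancels the factor $1/\delta$, and we find

$$
\phi=\frac{\eta\,\epsilon\,(-\Pi_1)^n}{1-\epsilon}\sum_{j=1}^n\phi_j,\qquad
\phi_j=(1+n\epsilon)\int_0^ydz\,[1-P_j(z)]-\bar yP_j(y).
\tag{13}
$$

To integrate this against $\kappa$, let $\chi=2(y\bar y)^{-u}+(1+2u)(1-2y)\Omega$. Directly from Eq. (9),

$$
\kappa=(\Omega-\chi)',\qquad \bar y\kappa=\chi+(1+2u)\Omega,\qquad \int_0^1\Omega\,dy=0,\qquad\int_0^1\chi\,dy=G .
$$

With $\Omega_j=\int_0^1P_j\Omega\,dy$, these identities give

$$
\int_0^1\phi_j\kappa\,dy=(1+n\epsilon)G-(n+2)\epsilon\,\Omega_j-\nu\int_0^1P_j\chi\,dy .
\tag{14}
$$

Next we use $2(y\bar yP_j)'=[\nu(1-2y)+(2j-n)\epsilon]P_j$. One more integration by parts leaves a Beta integral:

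$$
\nu\int_0^1P_j\chi\,dy=2(1+n\epsilon)H_j-(1+2u)(2j-n)\epsilon\,\Omega_j ,
$$

$$
H_j=\frac{\Gamma(1+n\epsilon)\,\Gamma(1+j\epsilon-u)\,\Gamma(1+(n-j)\epsilon-u)}{\Gamma(1+j\epsilon)\,\Gamma(1+(n-j)\epsilon)\,\Gamma(1+n\epsilon-2u)} .
\tag{15}
$$

The appendix shows that

$$
\Omega_j=\epsilon H_j\big[jZ_j-(n-j)Z_{n-j}\big],\qquad
Z_j=\sum_{m=1}^\infty\frac{(1-2u)_{m-1}(1+j\epsilon-u)_{m-1}}{(1-u)_m\,(1+n\epsilon-2u)_m},
\tag{16}
$$

where $(x)_m$ is the Pochhammer symbol.

Inserting Eqs. (13)–(15) into Eq. (10), we obtain all terms of $r_L$ of degree $L-1$ in $N_f$ and $N_s$:

$$
\boxed{
\begin{aligned}
r_L^{\rm lf}&=-C_A(-\Pi_1)^{n}\,\frac{e^{\epsilon\gamma_E}\Gamma(1-u)\Gamma^2(1+u)}{u^2\,\Gamma(1+n\epsilon)}\Big[G+\frac{\eta\,u\,\epsilon}{(1-\epsilon)(1+n\epsilon)}\,Y_n\Big],\\
Y_n&=\sum_{j=1}^n\Big\{(1+n\epsilon)(2H_j-G)+\epsilon\big[n+2-(1+2u)(2j-n)\big]\Omega_j\Big\}.
\end{aligned}}
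\tag{17}
$$

This is our main result. It holds for every $L=n+1\ge1$ and is exact in $\epsilon$. The series $Z_j$ converges near $\epsilon=0$ and can be expanded term by term in multiple zeta values. For $N_s=2N_f$, the matter content of $\mathcal N=2$ hypermultiplets, $\eta$ vanishes and only a product of Gamma functions remains.

### D. Explicit results through five loops

We have $H_{n-j}=H_j$, $\Omega_{n-j}=-\Omega_j$ and, from the appendix, $\Omega_n=(H_n-G)/u$. With each function evaluated at the relevant $n$, the first cases are

$$
\begin{aligned}
Y_1&=3H_1-(2-\epsilon)G,\\
Y_2&=2(1+2\epsilon)H_1+\tfrac83(H_2-G),\\
Y_3&=(1+3\epsilon)(4H_1-G)+\tfrac52(H_3-G)-2\epsilon(1+8\epsilon)\Omega_2,\\
Y_4&=(1+4\epsilon)(4H_1+2H_2-2G)+\tfrac{12}5(H_4-G)-4\epsilon(1+10\epsilon)\Omega_3 .
\end{aligned}
\tag{18}
$$

At two loops, the terms with $G$ and $H_1$ equal the terms with the master integrals $I_1$ and $I_2$ of Ref. [4]. The agreement is exact in $\epsilon$, for both $N_f$ and $N_s$. From now on we set $N_s=0$.

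At three loops, Eq. (17) is a closed form in Gamma functions. Its $\epsilon^0$ term is

$$
C_AN_f^2\Big(\frac{640}{6561}+\frac{44}{27}\zeta_2+\frac{2600}{243}\zeta_3+\frac{1229}{108}\zeta_4\Big).
$$

This term and those of order $\epsilon$ and $\epsilon^2$ agree with Ref. [8], in whose notation $r_3=64K_2^{(3)}$.

At four loops, the expansions in the appendix give

$$
\begin{aligned}
Y_3/G={}&3+9\epsilon+(76+128\epsilon)\zeta_2\epsilon^2+(620+960\epsilon)\zeta_3\epsilon^3+(6140+10240\epsilon)\zeta_4\epsilon^4\\
&+(35540\zeta_5+7440\zeta_2\zeta_3)\epsilon^5+\mathcal O(\epsilon^6),
\end{aligned}
$$

and hence

$$
\begin{aligned}
r_4^{\rm lf}=\frac{C_AN_f^3}{54}\Big\{&\frac1{\epsilon^5}+\frac5{\epsilon^4}+\frac1{\epsilon^3}\Big(\frac{35}3+2\zeta_2\Big)+\frac1{\epsilon^2}\Big(\frac{323}{27}+10\zeta_2-\frac{442}3\zeta_3\Big)\\
&-\frac1\epsilon\Big(\frac{868}{27}+\frac{386}3\zeta_2+\frac{2210}3\zeta_3+729\zeta_4\Big)\\
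&-\Big(\frac{19828}{81}+\frac{22682}{27}\zeta_2+\frac{26630}9\zeta_3+3645\zeta_4+\frac{31594}5\zeta_5+\frac{884}3\zeta_2\zeta_3\Big)\\
&-\epsilon\Big(\frac{719648}{729}+\frac{105992}{27}\zeta_2+\frac{700046}{81}\zeta_3+21545\zeta_4+31594\zeta_5\\
&\qquad+\frac{4420}3\zeta_2\zeta_3+\frac{85985}2\zeta_6-\frac{97682}9\zeta_3^2\Big)\\
&-\epsilon^2\Big(\frac{87520}{27}+\frac{1070600}{81}\zeta_2+\frac{2113304}{81}\zeta_3+82641\zeta_4+\frac{434398}3\zeta_5\\
&\qquad-\frac{14372}9\zeta_2\zeta_3+\frac{429925}2\zeta_6-\frac{488410}9\zeta_3^2+\frac{2078962}7\zeta_7\\
&\qquad+\frac{63188}5\zeta_2\zeta_5-107406\,\zeta_3\zeta_4\Big)+\mathcal O(\epsilon^3)\Big\}.
\end{aligned}
\tag{19}
$$

After coupling renormalization, the five poles agree with the leading-flavour cusp and gluon collinear anomalous dimensions [9,10]. The terms from $\epsilon^0$ onwards are new.

At five loops we find

$$
\begin{aligned}
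r_5^{\rm lf}=-\frac{16\,C_AN_f^4}{2025}\Big\{&\frac1{\epsilon^6}+\frac{20}{3\epsilon^5}+\frac1{\epsilon^4}\Big(\frac{172}9+\frac52\zeta_2\Big)+\frac1{\epsilon^3}\Big(\frac{496}{27}+\frac{50}3\zeta_2-\frac{839}3\zeta_3\Big)\\
&-\frac1{\epsilon^2}\Big(\frac{9337}{81}+\frac{3170}9\zeta_2+\frac{16780}9\zeta_3+\frac{28607}{16}\zeta_4\Big)\\
&-\frac1\epsilon\Big(\frac{207776}{243}+\frac{76160}{27}\zeta_2+\frac{249608}{27}\zeta_3+\frac{143035}{12}\zeta_4+19195\zeta_5+\frac{4195}6\zeta_2\zeta_3\Big)\\
&-\Big(\frac{920176}{243}+\frac{2537885}{162}\zeta_2+\frac{2619344}{81}\zeta_3+\frac{3109661}{36}\zeta_4+\frac{383900}3\zeta_5\\
&\qquad+\frac{41950}9\zeta_2\zeta_3+\frac{20763415}{128}\zeta_6-\frac{703921}{18}\zeta_3^2\Big)+\mathcal O(\epsilon)\Big\}.
\end{aligned}
\tag{20}
$$

### E. The term with one quark loop

We turn to the colour factor $C_AC_F^{L-2}N_f$. By Sec. III A, $\Pi$ and $V$ are now correlators of non-singlet currents in quenched QED with coupling $z=C_Fa_s$. To first order in $N_f$ we have $\Delta_n=-\Pi_n$, and $\phi$ is the density of $F/(s_1s_2)$.

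We use three established results:

1. Infrared power counting: the on-shell singularities of these vertex functions are at most logarithmic and come from the usual soft and collinear regions [19].
2. Current correlators in massless quenched QED are conformally invariant at $D=4$ [20].
3. The parity-even $f^{abc}$ part of a conformal three-point function of conserved currents is a linear combination of the free-fermion and free-scalar ones [21].

We first show that $\int\phi\,\kappa$ is finite at $\epsilon=0$. Ultraviolet subdivergences cancel because the charge is not renormalized. The overall divergence has the form of the tree vertex, so it appears only in $A$. Setting $q^2=0$ causes no divergence either. At leading power a quark pair collinear to $q$ has total helicity zero, so it cannot turn into a transverse gluon. Thus $F$ is finite.

It remains to examine the endpoints in $y$, since at $\epsilon=0$ the kernel is $\kappa=2/\bar y+2\ln(y/\bar y)$. Let $2E\,k_{1\mu}e_\nu$ be the term of that form which was dropped in Eq. (5). The $e_\nu$ component of the Ward identity for $k_1^\mu V_{\mu\nu}$ reads

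$$
(s_1-s_2)F=-s_1\,[1+\Pi(s_1)+2E].
\tag{21}
$$

By power counting, $E$ is at most logarithmic when one $s_i$ vanishes. Up to logarithms, $F$ is therefore $\mathcal O(s_1)$ as $s_1\to0$ and $\mathcal O(1)$ as $s_2\to0$. In Eq. (6) these limits correspond to $\phi=\mathcal O(\bar y)$ at $y=1$ and $\phi=\mathcal O(1)$ at $y=0$. A small $\epsilon$ shifts the exponents only by $\mathcal O(\epsilon)$, so the integral converges uniformly.

The $F$ term of Eq. (10) thus has a simple pole, whose residue is fixed by the four-dimensional vertex. By results 2 and 3, this vertex is that of a mixture of free fermions and free scalars with the same two-point function. That function is

$$
-\frac{d\Pi}{d\ln s}=\tfrac23N_fa_s\,\mathcal D(z),
$$

where $\mathcal D$ is the normalized quenched Adler function.

Let $\xi$ be the fraction of the two-point function carried by the fermions. The coefficient of the current in the operator product of two currents is a three-point function divided by a two-point function. It is therefore the average of the two free values with weights $\xi$ and $1-\xi$. The component that defines the unpolarized Bjorken sum rule, the first moment of $F_1$, is $1$ for fermions and $0$ for scalars. Hence $\xi=C_{\rm Bj}(z)$, the quenched coefficient function of that sum rule.

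Equations (12) and (13) at $n=1$ and $\epsilon\to0$ now give

$$
\eta=1-\tfrac32C_{\rm Bj},\qquad \sum_na_s^n\,\phi=\tfrac23N_fa_s\,\mathcal D\,\eta\;\bar y,\qquad \int_0^1\bar y\,\kappa\,dy=1 .
\tag{22}
$$

Define coefficients $c_k$ by

$$
\sum_{k\ge0}c_kz^k=\mathcal D(z)\,[3C_{\rm Bj}(z)-2].
\tag{23}
$$

Then Eq. (10) becomes, for every $L\ge2$,

$$
r_L\Big|_{C_AC_F^{L-2}N_f}=C_A\,\mathcal N_L\,G\;\Pi_{L-1}-C_AC_F^{L-2}N_f\,\frac{c_{L-2}}{3L\epsilon}+\mathcal O(\epsilon^0),
\tag{24}
$$

where $\Pi_{L-1}$ is the quenched vacuum polarization. The published series [22,23] are

$$
\begin{aligned}
\mathcal D&=1+3z-\tfrac32z^2-\tfrac{69}2z^3+\dots,\\
C_{\rm Bj}&=1-2z+11z^2-(313+752\zeta_3-1120\zeta_5)z^3+\dots
\end{aligned}
$$

They give $c_0=1$, $c_1=-3$, $c_2=\frac{27}2$ and $c_3=-\frac{1731}2-2256\zeta_3+3360\zeta_5$.

As a check, take the two-loop vacuum polarization

$$
\Pi_2=C_FN_f\Big[\frac1\epsilon+\frac{55}6-8\zeta_3+\epsilon\Big(\frac{1711}{36}-\zeta_2-\frac{76}3\zeta_3-12\zeta_4\Big)+\dots\Big].
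$$

Equation (24) then yields the three-loop poles

$$
C_AC_FN_f\Big[\frac1{9\epsilon^3}+\frac1{\epsilon^2}\Big(\frac{55}{54}-\frac89\zeta_3\Big)+\frac1\epsilon\Big(\frac{1819}{324}+\frac{\zeta_2}6-\frac{76}{27}\zeta_3-\frac43\zeta_4\Big)\Big],
$$

in agreement with Ref. [8].

Equation (24) also determines part of $B^g=\sum_L a_s^LB^g_L$, the coefficient of $\delta(1-x)$ in the splitting function $P_{gg}$. The poles of the current are governed by the cusp anomalous dimension, the eikonal anomalous dimension and $B^g$ [10,24]. The first two contribute as they do in $-\frac14\ln S_{\rm DY}$, where $S_{\rm DY}$ is the Drell-Yan soft function for adjoint Wilson lines.

In our colour structure $\ln S_{\rm DY}$ is the exchange of one dressed gluon, as in Ref. [25]. Its $L$-loop coefficient is

$$
4C_A\Delta_n\,\frac{e^{(\epsilon-2u)\gamma_E}\,\Gamma(1-u)}{u^2\,\Gamma(1+n\epsilon)}=4C_A\Delta_n\,\mathcal N_L\,G\,\big[1+\mathcal O(u^3)\big].
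$$

The quenched $\Delta_n$ has only a simple pole, so the first term of Eq. (24) accounts for exactly these poles. The second term must then equal $-(B^g_L-\beta_{L-1})/(2L\epsilon)$. Here $\beta=\sum_La_s^L\beta_{L-1}$, with $\beta_0=\frac{11}3C_A-\frac23N_f$, enters through the bare $g_s$ in Eq. (1). For the terms $C_AC_F^{L-2}N_f$ with $L\ge2$ we conclude that

$$
\begin{aligned}
B^g-\beta&=\tfrac23C_AN_fa_s^2\;\mathcal D\,(3C_{\rm Bj}-2)\\
&=C_AN_fa_s^2\Big[\tfrac23-2z+9z^2-(577+1504\zeta_3-2240\zeta_5)z^3+\dots\Big].
\end{aligned}
\tag{25}
$$

The first two coefficients agree with the two- and three-loop splitting functions [26]. With the four-loop beta function [27], the third gives

$$
B^g_4\big|_{C_AC_F^2N_f}=-\frac{1859}{27}+\frac{176}9\zeta_3\simeq-45.345,
$$

which agrees with Ref. [10]. The last coefficient is a five-loop result that we have not found in the literature.

## IV. Conclusion

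We have calculated the leading-flavour part of the single soft-gluon current at every loop order, exactly in $\epsilon$ and for any number of hard partons. It contains the matter-dependent two-loop result of Ref. [4] and the $C_AN_f^2$ three-loop term of Refs. [7,8] as special cases. It supplies finite terms of the QCD current at four loops and beyond.

The same reduction formula expresses the poles of the $C_AC_F^{L-2}N_f$ term through the vacuum polarization and the Bjorken sum rule. The finite part of that term would require the quenched vertex at order $\epsilon$, which conformal symmetry does not fix. The structures with higher powers of $C_A$ or with quartic Casimirs involve further topologies. The complete four-loop current therefore remains open.

## Appendix: Evaluation of the triangle and of $\Omega_j$

### 1. The matter triangle

We use the Euclidean metric, in which $\ell^2=s_y$ and $2\ell\cdot q=\delta$. Give Feynman parameters $ty$ and $t\bar y$ to the two propagators next to the on-shell gluon, and $\bar t=1-t$ to the third. In terms of the shifted loop momentum $R$, the three momenta are

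$$
K_1=v+\bar yq,\qquad K_2=v-yq,\qquad K_0=R-t\ell,\qquad v=R+\bar t\ell .
$$

The denominator is $(R^2+t\bar ts_y)^3$. Modulo $k_{1\mu}$ and $k_{2\nu}$, we have $\ell_\mu\simeq-\bar yq_\mu$ and $\ell_\nu\simeq yq_\nu$.

Up to a common factor proportional to $\Gamma(\epsilon)(t\bar ts_y)^{-\epsilon}$, the $R$ integral makes the replacements

$$
R_\mu R_\nu\to\tfrac12\delta_{\mu\nu},\qquad 1\to\frac{\epsilon}{t\bar ts_y}.
$$

The $t$ integral has weight $t(t\bar t)^{-\epsilon}$. In units of the Beta function $B(2-\epsilon,2-\epsilon)$, it replaces $\bar t\to1$, $t\to\tau$ and $1\to1+\tau$, where $\tau=(2-\epsilon)/(1-\epsilon)$.

By Eq. (5) we need only the coefficients of $\delta_{\mu\nu}\,e\cdot k_1$ and of $q_\mu e_\nu$. They give the one-loop parts of $A$ and $A+F$, and we list them as a pair.

For a scalar, the seagull vertex is symmetric in colour and does not contribute to $f^{abc}$. The numerator is $8K_{0\mu}K_{0\nu}\,v\cdot e$, which gives

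$$
(4\bar t,\;4t\bar y)\;\to\;\big(4,\;4+4(\tau\bar y-1)\big).
\tag{A1}
$$

For a quark, write $\hat K=\gamma\cdot K$. The numerator is $-{\rm tr}[\gamma_\mu\hat K_0\gamma_\nu\hat K_2\hat e\hat K_1]$. The product $\hat K_2\hat e\hat K_1$ equals $\hat U$ plus the antisymmetrized product of $\hat v,\hat e,\hat q$, where

$$
U=2(v\cdot e)v-v^2e+(\bar y-y)\big[(v\cdot e)q-(v\cdot q)e\big].
$$

One quarter of the trace is therefore

$$
K_{0\mu}U_\nu+K_{0\nu}U_\mu-\delta_{\mu\nu}K_0\cdot U-
\det\begin{pmatrix}v_\mu&e_\mu&q_\mu\\K_0\cdot v&K_0\cdot e&K_0\cdot q\\v_\nu&e_\nu&q_\nu\end{pmatrix}.
$$

After the $R$ integral the pair is

$$
4\Big(t(1-\epsilon)+\bar t(2-3\epsilon),\;\;\bar y\,[t(1-\epsilon)+\epsilon\bar t\,]+1-2\epsilon-\epsilon y\bar y\,\frac{\delta}{s_y}\Big).
$$

Under $\int dy\,s_y^{-\epsilon}$, an integration by parts replaces $\epsilon y\bar y\,\delta/s_y$ by $\bar y-y$. The $t$ integral then gives

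$$
\big(16(1-\epsilon),\;16(1-\epsilon)-8(\tau\bar y-1)\big).
\tag{A2}
$$

The Ward identity normalizes the first entries of Eqs. (A1) and (A2) through $A-1=(1-\epsilon)\int dy\,\Pi(s_y)$. The differences between the second and first entries then give the integral in Eq. (12).

### 2. The integral $\Omega_j$

The series for the incomplete Beta function gives

$$
u\,\Omega(y)=G-(y\bar y)^{-u}\sum_{m\ge0}\frac{(-2u)_m}{(1-u)_m}\,y^m .
$$

We integrate term by term against $P_j$ and take partial fractions:

$$
u\,\Omega_j=G+2uH_j\sum_{m\ge0}\frac{(1-2u)_m(1+j\epsilon-u)_m}{(1-u)_m(1+n\epsilon-2u)_m}\Big[\frac1{m-2u}-\frac1{m+1+n\epsilon-2u}\Big].
$$

Now shift $m\to m-1$ in the second term. With a cutoff $M$ on the sum, the boundary term falls like $M^{-1-(n-j)\epsilon}$ and drops out. We obtain

$$
u\,\Omega_j=G-H_j+2u\,j\epsilon\,H_jZ_j .
\tag{A3}
$$

Since $\Omega(\bar y)=-\Omega(y)$, we have $\Omega_{n-j}=-\Omega_j$. The case $j=0$ gives $\Omega_n=(H_n-G)/u$. The part of Eq. (A3) that is odd under $j\to n-j$ is Eq. (16). The even part is the identity

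$$
1-G/H_j=u\epsilon\,\big[jZ_j+(n-j)Z_{n-j}\big].
\tag{A4}
$$

Expanding the Pochhammer symbols in $Z_j$ produces standard Euler sums. For $L=4$,

$$
\begin{aligned}
Z_1&=\zeta_2+7\zeta_3\epsilon+50\zeta_4\epsilon^2+(467\zeta_5-92\zeta_2\zeta_3)\epsilon^3+\dots,\\
Z_2&=\zeta_2+8\zeta_3\epsilon+50\zeta_4\epsilon^2+(458\zeta_5-92\zeta_2\zeta_3)\epsilon^3+\dots,
\end{aligned}
$$

and for $L=5$,

$$
Z_1=\zeta_2+8\zeta_3\epsilon+\tfrac{149}2\zeta_4\epsilon^2+\dots,\qquad
Z_3=\zeta_2+10\zeta_3\epsilon+\tfrac{147}2\zeta_4\epsilon^2+\dots
$$

Both pairs satisfy Eq. (A4). Together with the expansion of the Gamma functions, they give Eqs. (19) and (20).
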